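# Rank Resilience of Pattern Matrices: An Elementary Proof of the Basis Preservation Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pattern matrix records which entries of a matrix are zero, which are generic, and which may be perturbed at will. Zhang, Xia and Wang characterized the patterns whose generic realizations can be perturbed to lose full row rank. Their criterion rests on a basis preservation principle, whose proof uses the effective Nullstellensatz, a dimension count on an algebraic variety, and a nested iteration over column sets. In this paper, we prove the principle and the criterion together by linear algebra. We fix perturbable entries one at a time until only finitely many rank-deficient completions remain. The fully specified columns must then contain the required basis. The proof needs a weaker rank assumption and works over every infinite field, so it covers real perturbations. We also obtain a polynomial-time test and apply it to structured systems.

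## 1. Introduction

Many properties of networked control systems are rank conditions on sparse matrices. Whether such a property survives a fault or an attack therefore depends on how the rank responds to changes in certain entries. These entries may be deleted, which leads to matching and flow problems [2], or their values may be altered arbitrarily [1, 3].

To see the difference, consider $\dot x=Ax+Bu$ with

$$[A,B]=\left[\begin{array}{cc|c}a_{11}&a_{12}&b_1\\ a_{21}&a_{22}&b_2\end{array}\right].$$

Deleting $a_{12}$ and $a_{21}$ leaves a generically controllable system. Resetting them to $a_{22}b_1/b_2$ and $a_{11}b_2/b_1$ makes the two rows proportional, and controllability is lost.

Zhang, Xia and Wang [1] determined when such a loss of full row rank is generically possible for an $n\times m$ pattern, extending a special case in [3]. Their main result is the basis preservation principle and its combinatorial form [1, Theorems 2 and 3]. Their necessity proof has three stages. It produces a completion of rank exactly $n-1$, finds $n-1$ candidate columns by a dimension and transcendence argument, and makes these columns independent by a nested iteration. Their sufficiency proof relies on a genericity theorem derived from the effective Nullstellensatz. We know of no other proof.

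The problem is a form of low-rank matrix completion. Generic completion without fixed zeros is studied in [4, 5], and numerical partial matrices whose completions all have full rank are studied in [6, 7]. We use no result of [1]–[9], but we borrow three ideas:

- Solving for one unspecified entry per column against a left null vector, and reading the support of that vector from minors, come from the proof of [1, Proposition 1].
- Assigning entries one at a time is standard in maximum rank completion [8].
- Stopping when finitely many completions remain is an elementary counterpart of passing to a basis of an algebraic matroid, as in [4].

Our contributions are as follows. Firstly, we prove the main result of [1] by a single induction on the number of unspecified entries (Sections 4.1 and 6.1). The key step is Lemma 3, which moves a null vector along a line. It yields columns that are already independent, so no repair is needed. Secondly, we replace the search over column bases by at most $n(n+1)$ maximum matching computations (Section 4.2). Finally, we show that real and complex perturbations are generically equally able to destroy full row rank (Section 5).

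**Notations:** $\mathbb F$ is an infinite field; in [1], $\mathbb F=\mathbb C$. Let $\mathcal J_p=\{1,\dots,p\}$. The submatrix of $M$ with rows $\mathcal S$ and columns $\mathcal I$ is $M[\mathcal S,\mathcal I]$, and a colon selects all rows. An empty determinant equals $1$. We write ${\rm supp}(q)=\{i:q_i\ne0\}$, and $E_{ij}$ is the matrix unit at $(i,j)$. "Almost all" means all outside the zero set of some nonzero polynomial. Since $\mathbb F$ is infinite, finitely many conditions that hold at almost all points can be met simultaneously.

## 2. Rank resilience of pattern matrices

We follow the notation of [1]. Let $\mathcal M\in\{0,*,?\}^{n\times m}$. A *realization* of $\mathcal M$ is a matrix $M\in\mathbb F^{n\times m}$ that vanishes outside the $*$ positions. A *completion* of $M$ is a matrix that agrees with $M$ outside the $?$ positions. A completion is *deficient* if its rank is at most $n-1$.

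**Definition 1.** GLRM$(\mathcal M,k)$, the generic low-rank matrix of $(\mathcal M,k)$, is *completable* if almost all realizations of $\mathcal M$ have a completion of rank at most $n-k$. Deciding this is the $k$-generic rank resilience problem ($k$-GRR).

Let $\mathcal N_{*j}$ and $\mathcal N_{?j}$ be the sets of rows in which column $j$ has a $*$ and a $?$, respectively. Replacing every $?$ by $0$ gives the pattern $\mathcal M^o$. Replacing every $?$ by $*$ gives $\hat{\mathcal M}$, and doing so only in the columns $\mathcal I$ gives $\mathcal M(\mathcal I)$. The *generic rank*, ${\rm grank}$, of a $\{0,*\}$ pattern is the largest rank of its realizations.

**Definition 2.** A realization $M$ is *nondegenerate* if every minor that is a nonzero polynomial in the $*$ entries is nonzero at $M$.

There are finitely many minors, so almost all realizations are nondegenerate. Every submatrix of a nondegenerate realization attains the generic rank of the corresponding part of $\mathcal M^o$.

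**Assumption 1.** ${\rm grank}(\hat{\mathcal M})\ge n-1$.

This follows from the hypothesis ${\rm grank}(\mathcal M^o)=n$ made in [1] for $k=1$. If it fails, every completion is deficient.

## 3. Genericity in $k$-GRR

In this section, we record a short proof of the genericity theorem for arbitrary $k$. **Nothing later depends on it.** The argument is the textbook specialization argument behind Chevalley's theorem, and it needs no degree bounds.

We use two classical facts [11]. Polynomials over a field $K$ that do not generate the unit ideal have a common zero in a finite extension of $K$. In characteristic zero, every finite extension has the form $K[t]/(h)$ with $h$ monic and nonconstant.

**Theorem 1** ([1, Theorem 1]). *Let $\mathbb F=\mathbb C$. Either almost all realizations of $\mathcal M$ have a completion of rank at most $n-k$, or almost all have none.*

**Proof:** Let $f_l(p,z)$ be the minors of order $n-k+1$, where $p$ lists the $*$ entries and $z$ the $?$ entries. Put $K=\mathbb C(p)$. If the $f_l$ generate the unit ideal of $K[z]$, clearing denominators gives a polynomial identity $\sum_l c_l(p,z)f_l(p,z)=d(p)$ with $d\neq0$. Then there is no common zero $z$ when $d(p)\ne0$.

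Otherwise, the $f_l$ have a common zero $z=g(t)$ in some $K[t]/(h)$. Thus $f_l(p,g(t))=a_l(t)h(t)$ in $K[t]$. Specialize $p$ to any point where no denominator in $g$, $h$ or the $a_l$ vanishes. The specialized $h$ has a complex root $t$, and $z=g(t)$ is a common zero. $\square$

## 4. Conditions for completability of GLRM$(\mathcal M,1)$

In this section, we state the main theorem and show how completability can be verified.

### 4.1 Basis preservation

**Definition 3** ([1]). A set $\mathcal I$ of $n-1$ columns is a *preservable basis* of $\mathcal M$ if ${\rm grank}(\hat{\mathcal M}[:,\mathcal I])=n-1$. Associated with it is the nonempty set

$$\mathcal B^*=\{i\in\mathcal J_n:\ {\rm grank}(\hat{\mathcal M}[\mathcal J_n\setminus\{i\},\mathcal I])=n-1\}.$$

**Theorem 2.** *Under Assumption 1, the following statements are equivalent.*

*a) GLRM$(\mathcal M,1)$ is completable.*

*b) GLRM$(\mathcal M(\mathcal I),1)$ is completable for some preservable basis $\mathcal I$.*

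*c) Some preservable basis $\mathcal I$ satisfies*

$$\mathcal B^*\cap\mathcal N_{*j}=\emptyset\quad\text{or}\quad\mathcal B^*\cap\mathcal N_{?j}\ne\emptyset,\qquad\text{for each } j\in\mathcal J_m\setminus\mathcal I. \tag{1}$$

*d) Some nondegenerate realization of $\mathcal M$ has a deficient completion.*

*e) Every nondegenerate realization of $\mathcal M$ has a deficient completion.*

The proof is given in Section 6.1. The equivalence of a) and b) is the basis preservation principle [1, Theorem 2], and that of a) and c) is [1, Theorem 3]. The equivalence of d) and e) gives genericity for $k=1$ with an explicit exceptional set. The following example shows how the proof finds $\mathcal I$.

**Example 1.** Consider the following pattern and its completions:

$$\mathcal M=\begin{bmatrix}*&?&?\\ ?&*&0\end{bmatrix},\qquad X=\begin{bmatrix}a&y&z\\ x&b&0\end{bmatrix},\quad ab\ne0.$$

The deficient completions are given by $xy=ab$ and $z=0$. Among them $x$ takes infinitely many values, so we may fix it at a generic value and regard it as a $*$ entry. Only one deficient completion then remains. The first column is now fully specified, and $\mathcal I=\{1\}$ satisfies (1) with $\mathcal B^*=\{1,2\}$. By contrast, $z$ takes only one value, and the preservable basis $\{3\}$ violates (1).

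### 4.2 Verification by bipartite matchings

Checking c) directly may involve $\binom m{n-1}$ bases. It is faster to eliminate rows. For $\mathcal S\subseteq\mathcal J_n$, let $\mathcal D(\mathcal S)$ be the set of columns with no $?$ in the rows $\mathcal S$, and define

$$\varphi(\mathcal S)=\big\{i\in\mathcal S:\ {\rm grank}(\mathcal M^o[\mathcal S\setminus\{i\},\mathcal D(\mathcal S)])={\rm grank}(\mathcal M^o[\mathcal S,\mathcal D(\mathcal S)])\big\}.$$

**Proposition 1.** *Let $\mathcal S_0=\mathcal J_n$ and $\mathcal S_{l+1}=\varphi(\mathcal S_l)$. A nondegenerate realization has a deficient completion if and only if $\mathcal S_n\ne\emptyset$. In particular, GLRM$(\mathcal M,1)$ is completable if and only if $\mathcal S_n\neq\emptyset$.*

The proof is given in Section 6.2. A generic rank equals the size of a maximum matching in the bipartite graph of the pattern [10]. Hence the test takes at most $n(n+1)$ matching computations, and its outcome does not depend on $\mathbb F$. It is analogous to the color change rule of [9], which treats arbitrary nonzero values of the $*$ entries instead of generic ones.

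## 5. Applications to structured systems

This section applies the test to real systems $\dot x=Ax+Bu$ with $n$ states. Such a system has a zero uncontrollable mode when ${\rm rank}[A,B]<n$. Let $\mathcal M$ be the pattern of $[A,B]$, with every perturbable position marked $?$.

**Corollary 1.** *If $\mathcal S_n\ne\emptyset$, then for almost all real $(A,B)$ with this structure, some real perturbation creates a zero uncontrollable mode. If $\mathcal S_n=\emptyset$, then for almost all such $(A,B)$, no complex perturbation does.*

**Proof:** A realization that is nondegenerate over $\mathbb R$ is nondegenerate over $\mathbb C$. Apply Proposition 1 over both fields. $\square$

**Remark 1.** This agreement between real and complex perturbations can fail for $k=2$; see [1, Section 3] and [5].

## 6. Proofs of Theorem 2 and Proposition 1

### 6.1 Proof of Theorem 2

We need three lemmas. In each of them, $M$ is a realization of $\mathcal M$.

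**Lemma 1.** *Let $q\in\mathbb F^n$. Suppose $q^\intercal M[:,j]=0$ for every column $j$ with no $?$ in the rows ${\rm supp}(q)$. Then $q^\intercal X=0$ for some completion $X$ of $M$.*

**Proof:** In each remaining column $j$, choose a $?$ position $(i,j)$ with $q_i\ne0$, and give it the value $-q^\intercal M[:,j]/q_i$. Leave all other entries unchanged. $\square$

**Lemma 2.** *Let $M$ be nondegenerate, and let $\mathcal M'$ be obtained by changing a $?$ at $(i,j)$ to $*$. For all but finitely many $t\in\mathbb F$, the matrix $M+tE_{ij}$ is a nondegenerate realization of $\mathcal M'$.*

**Proof:** A minor of $M+tE_{ij}$ has the form $\alpha(M)+t\beta(M)$, where $\alpha$ is a minor and $\beta$ is zero or a signed minor. If it is a nonzero polynomial in the $*$ entries of $\mathcal M'$, then so is $\alpha$ or $\beta$. By nondegeneracy, $\alpha(M)$ and $\beta(M)$ are then not both zero. Each minor thus excludes at most one $t$. $\square$

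**Lemma 3.** *Suppose $\mathcal M$ contains a $?$, and the set of deficient completions of $M$ is finite and nonempty. Let $\mathcal D$ be the set of columns containing no $?$. Then ${\rm rank}(M[:,\mathcal D])=n-1$.*

**Proof:** Let $\mathcal R\ne\emptyset$ be the set of rows containing a $?$. Let $X$ be any deficient completion, and let $q\ne0$ satisfy $q^\intercal X=0$. If $q_i=0$ for some $i\in\mathcal R$, a $?$ entry in row $i$ could be varied freely, giving infinitely many deficient completions. Hence $\mathcal R\subseteq{\rm supp}(q)$. It follows that *every deficient completion has a one-dimensional left null space*, since a larger space would contain a nonzero vector vanishing at a given $i\in\mathcal R$.

Fix one such pair $X,q$. Then $q^\intercal M[:,\mathcal D]=0$, so the rank in question is at most $n-1$. If it is smaller, choose $w$ linearly independent of $q$ with $w^\intercal M[:,\mathcal D]=0$. For all but finitely many $t$ we have $\mathcal R\subseteq{\rm supp}(q+tw)$. For these $t$, the columns with no $?$ in this support are exactly those in $\mathcal D$, so Lemma 1 gives a completion $X_t$ with

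$$(q+tw)^\intercal X_t=0.$$

The vectors $q+tw$ are pairwise linearly independent, so the deficient completions $X_t$ are pairwise distinct. This contradicts finiteness. $\square$

**Proof of Theorem 2:** We begin with two observations.

*Monotonicity.* Changing a $*$ to $?$, or the reverse, does not affect $\hat{\mathcal M}$. It therefore does not affect Assumption 1, the preservable bases, or their sets $\mathcal B^*$. Changing a $*$ to $?$ shrinks $\mathcal N_{*j}$ and enlarges $\mathcal N_{?j}$, so it preserves c).

*Cofactors.* Suppose a preservable basis $\mathcal I$ contains no $?$ and $M$ is nondegenerate. The cofactor vector $q_i=(-1)^{n+i}\det M[\mathcal J_n\setminus\{i\},\mathcal I]$ satisfies

$${\rm supp}(q)=\mathcal B^*,\qquad q^\intercal v=\det\big[M[:,\mathcal I],\,v\big]\quad\text{for all } v\in\mathbb F^n. \tag{2}$$

**c) ⇒ e).** Let $\mathcal I$ satisfy (1), and let $M$ be nondegenerate. By repeated use of Lemma 2, fill the $?$ positions in the columns $\mathcal I$ to obtain a nondegenerate realization $M'$ of $\mathcal M(\mathcal I)$. By (2), its cofactor vector $q$ has support $\mathcal B^*\neq\emptyset$ and annihilates the columns $\mathcal I$. By (1), any other column with no $?$ in the rows $\mathcal B^*$ is zero in those rows, so $q$ annihilates it too. Lemma 1 gives a deficient completion of $M'$, which is also a completion of $M$.

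**e) ⇒ a) ⇒ d).** Both implications hold because almost all realizations are nondegenerate.

**d) ⇒ c).** We use induction on the number of $?$ entries. Let $M$ be nondegenerate and have a deficient completion $X$.

Suppose first that $M$ has infinitely many deficient completions. Then some $?$ entry $(i,j)$ takes infinitely many values among them. Change this $?$ to $*$ to obtain $\mathcal M'$. By Lemma 2, one of these values $t$ makes $M+tE_{ij}$ a nondegenerate realization of $\mathcal M'$. By the choice of $t$, it has a deficient completion. Hence c) holds for $\mathcal M'$ by induction, and for $\mathcal M$ by monotonicity.

Suppose now that there are finitely many. Then $M$ has $n-1$ linearly independent columns $\mathcal I$ containing no $?$. This follows from Lemma 3 if $\mathcal M$ contains a $?$, and from Assumption 1 and nondegeneracy if it does not. Thus $\mathcal I$ is a preservable basis and $X[:,\mathcal I]=M[:,\mathcal I]$.

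To check (1), take $j\notin\mathcal I$ with $\mathcal B^*\cap\mathcal N_{?j}=\emptyset$. The $j$th columns of $M$ and $X$ agree in the rows $\mathcal B^*$, so (2) gives

$$\det\big[M[:,\mathcal I],M[:,j]\big]=q^\intercal M[:,j]=q^\intercal X[:,j]=\det\big[X[:,\mathcal I],X[:,j]\big]=0.$$

By nondegeneracy, the minor on the left is the zero polynomial. If there were an $i\in\mathcal B^*\cap\mathcal N_{*j}$, the variable at $(i,j)$ would occur in this minor with the nonzero cofactor $q_i$ as its coefficient. Hence $\mathcal B^*\cap\mathcal N_{*j}=\emptyset$, which proves (1).

**b) ⇔ c).** We have shown a) ⇔ c) for every pattern satisfying Assumption 1, and in particular for each $\mathcal M(\mathcal I)$. If $\mathcal I$ satisfies (1) for $\mathcal M$, it does so for $\mathcal M(\mathcal I)$, whose other columns are unchanged. This gives b). Conversely, b) gives c) for $\mathcal M(\mathcal I)$, and hence for $\mathcal M$ by monotonicity. $\square$

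### 6.2 Proof of Proposition 1

Let $M$ be nondegenerate. Let $V(\mathcal S)$ be the space of vectors $q$ supported in $\mathcal S$ with $q^\intercal M[:,\mathcal D(\mathcal S)]=0$. Deleting a row preserves the rank exactly when that row occurs in a linear dependence among the rows. Therefore $\varphi(\mathcal S)$ is the union of the supports of the vectors in $V(\mathcal S)$.

**Necessity:** Let $X$ be a completion with $q^\intercal X=0$ and $q\neq0$. If ${\rm supp}(q)\subseteq\mathcal S$, then $q\in V(\mathcal S)$, because $X$ and $M$ agree on $\mathcal S\times\mathcal D(\mathcal S)$. Thus ${\rm supp}(q)\subseteq\varphi(\mathcal S)$. By induction, ${\rm supp}(q)\subseteq\mathcal S_n$.

**Sufficiency:** The sets $\mathcal S_l$ decrease and stabilize within $n$ steps, so $\varphi(\mathcal S_n)=\mathcal S_n$. For any vectors $u,v$, we have ${\rm supp}(u+tv)={\rm supp}(u)\cup{\rm supp}(v)$ for all but finitely many $t$. Hence some $q\in V(\mathcal S_n)$ has support exactly $\mathcal S_n\ne\emptyset$. Lemma 1 gives a deficient completion. $\square$

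## 7. Conclusions

We have proved the basis preservation principle and the completability criterion of [1] using only minors and left null vectors. The argument holds over every infinite field and for every pattern that has a preservable basis. The same tools give a polynomial-time test.

Two questions are left for future work:

- Lemma 3 relies on each column imposing a single linear equation. What can replace it for $k>1$?
- Can the row elimination of Section 4.2 be adapted to matrix pencils, so as to detect nonzero uncontrollable modes?
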